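\documentclass[12pt]{article}

\usepackage{amsmath, amssymb, enumerate, amsthm}

\newcommand{\C}{\ensuremath{\mathbb{C}}}
\newcommand{\V}{\ensuremath{\mathbb{V}}}
\newcommand{\N}{\ensuremath{\mathbb{N}}}
\newcommand{\Z}{\ensuremath{\mathbb{Z}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Sub}{\mathrm{Sub}}

\title{Characterizations of majority categories\\ by infinite products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}
\maketitle

\begin{abstract}
M.~Hoefnagel characterized regular majority categories by two inequalities between reflexive relations, by the Pairwise Chinese Remainder Theorem, and by the uniqueness of a subobject of a finite product with given two-fold projections. We extend this theorem to $d$-fold projections, for every $d\geqslant 2$, and to products of fewer than $\kappa$ factors, for every infinite regular cardinal $\kappa$. The inequalities survive exactly when $\kappa=\aleph_0$. We then add a characterization of a new kind. Under exactness conditions which hold in all varieties with arities below $\kappa$, \emph{uniqueness} for fewer than $\kappa$ factors is equivalent to the \emph{existence} of a subobject with consistently prescribed projections for $\kappa$ factors. In particular, the converse of G.~M.~Bergman's existence theorem, which is known to be false for finite products, is true for countable ones. The cardinal bounds are optimal, and the exactness conditions cannot be omitted.
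\end{abstract}

\section{Introduction}
Suppose that $(L_i)_{i\in I}$ is a family of lattices, and that a sublattice of $L_i\times L_j$ has been prescribed for every two indices. Is there at most one sublattice of $\prod L_i$ with these two-fold projections, and is there at least one? For finite $I$, both questions are governed by \emph{near unanimity terms}, i.e., terms satisfying
\[
t(y,x,\dots,x)=t(x,y,x,\dots,x)=\dots=t(x,\dots,x,y)=x.
\]
The ternary ones are the majority terms, such as the median of lattices. Throughout the paper, $d\geqslant 2$ is an integer. Uniqueness is the subject of the following classical result.

\begin{theorem}[K.~A.~Baker, A.~F.~Pixley, A.~P.~Huhn; see \cite{BP75}]\label{thm-BP}
For a finitary variety, the following conditions are equivalent.
\begin{enumerate}[(i)]
\item There is a near unanimity term of arity $d+1$.
\item Subalgebras of finite products are determined by their $d$-fold projections.
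\item A finite system of congruences is solvable whenever it is solvable $d$ at a time.
\end{enumerate}
\end{theorem}

Call a system of prescribed $d$-fold projections \emph{realizable} if it comes from a subalgebra of the product, and \emph{consistent} if its restriction to any $d+1$ indices is realizable. G.~M.~Bergman \cite{Ber77} proved that, in the presence of a near unanimity term of arity $d+1$, finite consistent systems are realizable, and he asked whether the converse holds. It fails by one in the arity.

\begin{theorem}[L.~Barto, M.~Kozik, J.~Tan, M.~Valeriote \cite{BKTV20}]\label{thm-BKTV}
A finitary variety has a near unanimity term of arity $d+2$ if and only if every consistent $d$-fold system over a finite index set is realizable.
\end{theorem}

Hoefnagel \cite{Hoe20} carried the case $d=2$ of Theorem~\ref{thm-BP}, together with Pixley's congruence identity \cite{Pix63}, to regular categories, where the role of (i) is played by the \emph{majority categories} of \cite{Hoe19}. He also gave examples of categories in which subobjects of infinite products are determined by their two-fold projections, and showed that no non-trivial finitary variety is among them, but he did not characterize these categories. Among later developments, M.~Abbadini and A.~P\v{r}enosil \cite{AP25} treat Theorem~\ref{thm-BP} for prevarieties, M.~Gran \cite{Gra26} characterizes arithmetical categories by a finite Chinese Remainder Theorem, and M.~Campercholi \cite{Cam26} solves infinite systems of congruences in finitary algebras under a compactness assumption on the system.

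Our main result, Theorem~\ref{thm-main}, contains Hoefnagel's theorem as the case $d=2$, $\kappa=\aleph_0$, and goes beyond it in two ways. First, it characterizes uniqueness for every $d$ and for products of fewer than $\kappa$ factors, where $\kappa$ is any infinite regular cardinal. Second, and this is the main point, it shows that this property is also an existence property. For example, in a locally $\kappa$-presentable regular category with enough regular projectives,
\[
\text{uniqueness for fewer than $\kappa$ factors}\iff\text{existence for $\kappa$ factors}.
\]
Thus the shift of arity in Theorem~\ref{thm-BKTV} disappears for infinite products. As far as we know, this is new even for finitary varieties, where it takes the following form.

\begin{theorem}\label{thm-varieties}
For a finitary variety $\V$, the following conditions are equivalent.
\begin{enumerate}[(i)]
\item $\V$ has a near unanimity term of arity $d+1$.
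\item Every consistent $d$-fold system over a countable set is realizable.
\item A $d$-fold system over a countable set is realizable whenever all its finite subsystems are.
\end{enumerate}
If $\V$ is idempotent, it is enough to ask in (iii) that, when the prescribed algebras are non-empty, some element of the product have its projections in all of them.
\end{theorem}

Here (i) $\implies$ (ii) comes from Bergman's argument, and the new content is the converse. In Section~\ref{sec-concluding} we show that the cardinal bounds and the additional hypotheses in Theorem~\ref{thm-main} are needed, and that no Pixley-type characterization exists when $\kappa$ is uncountable.

\section{Preliminaries}
We fix an infinite regular cardinal $\kappa$, and call a set or a family \emph{small} if its cardinality is less than $\kappa$. Index sets of products and of systems are assumed to have at least $d$ elements.

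Let $\C$ be a regular category \cite{BGO71}. For a subobject $R$ of $X$ and a morphism $x:S\to X$, we write $x\in R$ if $x$ factors through $R$. A statement about morphisms with domain $S$ holds \emph{locally} if it holds after they are composed with some regular epimorphism $Q\to S$. The following standard facts will be used freely.
\begin{enumerate}
\item If $x\in R$ holds locally, then $x\in R$.
\item A morphism $y$ belongs to the image $f(R)$ if and only if locally there is an $x\in R$ with $fx=y$.
\item Finitely many statements, each of which holds locally, hold after composition with one common regular epimorphism.
\end{enumerate}
Subobjects will be described in set-theoretic notation, with $\exists$ interpreted by an image. In particular, $R\circ T=\{(x,z)\mid \exists y\ (x,y)\in R,\ (y,z)\in T\}$. Given objects $(A_i)_{i\in I}$ and $J\subseteq I$, we write $A_J$ for $\prod_{j\in J}A_j$, $\pi_J$ for any projection onto $A_J$, and $a_J$ for $\pi_Ja$.

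A \emph{tower} of length $\delta$ is an inverse system $(X_\beta)_{\beta\leqslant\delta}$ such that $X_\gamma=\lim_{\beta<\gamma}X_\beta$ at each limit ordinal $\gamma\leqslant\delta$.

\begin{definition}[M.~Makkai \cite{Mak90}]
A regular category is \emph{$\kappa$-regular} if it has small products, and if $X_\delta\to X_0$ is a regular epimorphism for every tower of length $\delta<\kappa$ in which all the $X_{\beta+1}\to X_\beta$ are regular epimorphisms.
\end{definition}

Every regular category is $\aleph_0$-regular. A complete regular category with enough regular projectives is $\kappa$-regular for all $\kappa$, since a projective cover of $X_0$ can be lifted along the tower. This applies to all varieties, finitary or not. In a $\kappa$-regular category, fact 3 holds for every small family of statements: the joint pullback of a small family of regular epimorphisms onto $S$ is the end of a tower of partial pullbacks starting at $S$.

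\begin{definition}\label{def-selecting}
\begin{enumerate}[(a)]
\item $\C$ is \emph{$(d+1)$-unanimous} if every relation $R\leqslant X_0\times\dots\times X_d$ has the following property: if $x:S\to\prod X_i$, and for each $i$ there is an $r^i\in R$ with $r^i_j=x_j$ for all $j\neq i$, then $x\in R$.
\item Let $\lambda$ be an infinite regular cardinal. $\C$ is \emph{$\lambda$-limit-selecting} if every relation $R\leqslant\prod_{\alpha<\lambda}X_\alpha$ has the following property: if $x:S\to\prod X_\alpha$, and for each $\beta<\lambda$ there is an $r^\beta\in R$ with $r^\beta_\alpha=x_\alpha$ for all $\alpha\leqslant\beta$, then $x\in R$.
\end{enumerate}
\end{definition}

Condition (a) is a matrix property in the sense of Z.~Janelidze \cite{Jan06}, and its name is taken from \cite{Hoe20}. The $3$-unanimous categories are the majority categories. Condition (b) is an infinitary property of the same shape.

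\begin{remark}\label{rem-terms}
A variety satisfies (a) if and only if it has a near unanimity term of arity $d+1$. It satisfies (b) if and only if it has a $\lambda$-ary term whose value on every eventually constant sequence is the eventual value. Indeed, such a term sends the family of the $r$'s to $x$. Conversely, let $F$ be free on generators $y$ and $z_\beta$. Let $r^\beta$ have entry $y$ in the places where it has to agree with $x$, and entry $z_\beta$ elsewhere. The subalgebra generated by the $r^\beta$ then contains the constant tuple $y$, and any term which witnesses this is as required.
\end{remark}

\section{Pixley's theorem in higher arity}
For $d=2$ the inequalities below are $(A\circ B_2)\cap(A\circ B_1)\leqslant A\circ(B_1\cap B_2)$ and $A\cap(B\circ C)\leqslant(A\cap B)\circ(A\cap C)$, which are those of \cite{Hoe20}. The proof adapts the one given there.

\begin{proposition}\label{prop-pixley}
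For a regular category $\C$, each of the following conditions is equivalent to $(d+1)$-unanimity.
\begin{enumerate}[(P1)]
\item Any reflexive relations $A,B_1,\dots,B_d$ on an object $X$ satisfy
\[
\bigcap_{i=1}^d\Big(A\circ\bigcap_{j\neq i}B_j\Big)\leqslant A\circ\bigcap_{j=1}^dB_j.
\]
\item Any reflexive relations $A_1,\dots,A_{d-1},B,C$ on an object $X$ satisfy
\[
A\cap\bigcap_{i=1}^{d-1}\big((A^i\cap B)\circ(A^i\cap C)\big)\leqslant(A\cap B)\circ(A\cap C),
\]
where $A=\bigcap_jA_j$ and $A^i=\bigcap_{j\neq i}A_j$, the empty intersection being $X\times X$.
\end{enumerate}
In both conditions it suffices to consider effective equivalence relations.
\end{proposition}

\begin{proof}
Let $\C$ be $(d+1)$-unanimous, and let $(x,y)$ belong to the left-hand side of (P1). Locally there are $u_i$ with $(x,u_i)\in A$ and $(u_i,y)\in B_j$ for $j\neq i$. Put
\[
Q=\{(x',y_1,\dots,y_d)\mid\exists u\ (x',u)\in A,\ (u,y_j)\in B_j\text{ for all }j\}.
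\]
The tuple $(x,y,\dots,y)$ belongs to $Q$ after its first entry is replaced by $y$, and also after its $i$-th entry $y$ is replaced by $u_i$. Hence it belongs to $Q$, which proves (P1).

For (P2), let $Q\leqslant(X^2)^{d-1}\times X\times X$ consist of the tuples $((x_j,y_j)_j,x',y')$ for which there is a $u$ with $(x_j,u),(u,y_j)\in A_j$ for all $j$, $(x',u)\in B$ and $(u,y')\in C$. Let $(x,y)$ belong to the left-hand side, with local witness $u_i$ for the $i$-th composite. The tuple $((x,y),\dots,(x,y),x,y)$ belongs to $Q$ after any one of these changes: replace the $i$-th pair by $(u_i,u_i)$ and take $u=u_i$; replace the next to last entry by $y$ and take $u=y$; replace the last entry by $x$ and take $u=x$. Hence it belongs to $Q$, which proves (P2).

Conversely, let $R$, $x$ and $r^0,\dots,r^d$ be as in Definition~\ref{def-selecting}(a), and let $\eta_j$ be the kernel pair of $R\to X_j$. With $A=\eta_0$ and $B_j=\eta_j$, the pair $(r^1,r^0)$ belongs to the left-hand side of (P1). With $A_j=\eta_j$, $B=\eta_0$ and $C=\eta_d$, the pair $(r^d,r^0)$ belongs to the left-hand side of (P2). In both cases $r^i$ witnesses the $i$-th composite, and a local witness for the right-hand side is a member of $R$ which agrees with $x$ in every coordinate. Thus $x\in R$.
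\end{proof}

\section{Subobject decompositions and the Chinese Remainder Theorem}
For $R\leqslant A_I$ put
\[
R^*=\bigcap_{K\subseteq I,\ |K|=d}\pi_K^{-1}\pi_K(R).
\]
This is the largest subobject with the same $d$-fold images as $R$. Hence $\C$ has \emph{$d$-fold subobject decompositions over $I$} in the sense of \cite{Hoe20}, meaning that subobjects of $I$-indexed products are determined by these images, precisely when $R=R^*$ for all such $R$.

Let $a_i:S\to X$ be morphisms and $\theta_i$ effective equivalence relations on $X$, for $i\in I$. As in \cite{Hoe20}, the system $x\equiv a_i \bmod\theta_i$ is \emph{approximately solvable} if locally there is an $x$ with $(x,a_i)\in\theta_i$ for all $i$. The \emph{$d$-wise Chinese Remainder Theorem} holds over $I$ if such a system is approximately solvable whenever all its subsystems of $d$ congruences are.

\begin{proposition}\label{prop-uniqueness}
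For a $\kappa$-regular category $\C$, the following conditions are equivalent.
\begin{enumerate}[(i)]
\item $\C$ is $(d+1)$-unanimous, and $\lambda$-limit-selecting for every infinite regular $\lambda<\kappa$.
\item The $d$-wise Chinese Remainder Theorem holds over every small set.
\item $\C$ has $d$-fold subobject decompositions over every small set.
\end{enumerate}
\end{proposition}

\begin{proof}
(iii) $\implies$ (i): in both parts of Definition~\ref{def-selecting}, the hypothesis on $x$ implies $x\in R^*$.

(i) $\implies$ (iii): let $R\leqslant A_I$ and $a\in R^*$. We prove $a_J\in\pi_J(R)$ for all $J\subseteq I$, by induction on $|J|$. This is clear if $|J|\leqslant d$.

If $J$ is finite and $|J|>d$, partition it into $d+1$ non-empty blocks, and regard $\pi_J(R)$ as a $(d+1)$-ary relation between the products over these blocks. By induction, for each block there is locally a member of $\pi_J(R)$ which agrees with $a_J$ outside that block. Unanimity gives $a_J\in\pi_J(R)$.

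If $J$ is infinite, let $\lambda$ be the cofinality of $|J|$. Write $J$ as the union of an increasing chain $(J_\beta)_{\beta<\lambda}$ of sets of smaller cardinality, and regard $\pi_J(R)$ as a $\lambda$-ary relation between the products over the blocks $J_\beta\setminus\bigcup_{\alpha<\beta}J_\alpha$. For each $\beta$ there is locally an $r^\beta\in\pi_J(R)$ which agrees with $a_J$ on $J_\beta$. Since $\lambda<\kappa$, one regular epimorphism serves for all $\beta$. As $\C$ is $\lambda$-limit-selecting, $a_J\in\pi_J(R)$.

(iii) $\implies$ (ii): let $\theta_i$ be the kernel pair of $f_i:X\to A_i$, let $R$ be the image of $(f_i)_i:X\to A_I$, and put $b=(f_ia_i)_i$. The subsystem indexed by $J$ is approximately solvable exactly when $b_J\in\pi_J(R)$. So the hypothesis says $b\in R^*$, and the conclusion says $b\in R$.

(ii) $\implies$ (iii): let $a\in R^*$. Locally, and for all $i\in I$ at once, there are $r^i\in R$ with $r^i_i=a_i$. Let $\theta_i$ be the kernel pair of $R\to A_i$. Since $a\in R^*$, any $d$ of the congruences $x\equiv r^i\bmod\theta_i$ are approximately solvable together. An approximate solution of all of them shows that $a\in R$.
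\end{proof}

\begin{example}
Let $\C$ be a regular category whose dual is locally finitely presentable. Filtered colimits in $\C^{\op}$ commute with cokernel pairs and equalizers, so cofiltered limits of regular epimorphisms in $\C$ are regular epimorphisms. By induction on the length of a tower, $\C$ is $\kappa$-regular for every $\kappa$. Moreover, for $R\leqslant A_I$ the monomorphism $R\to\lim_F\pi_F(R)=\bigcap_F\pi_F^{-1}\pi_F(R)$, with $F$ ranging over the finite subsets of $I$, is a regular epimorphism, and so is invertible. Thus $\C$ is $\lambda$-limit-selecting for every $\lambda$. Such a category therefore has $d$-fold subobject decompositions over all sets exactly when it is $(d+1)$-unanimous. This accounts for the duals of the categories of ordered sets, graphs and $G$-sets, which are treated directly in \cite{Hoe20}.
\end{example}

\section{Bergman's existence theorem for regular categories}
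A \emph{$d$-fold system} over $I$ consists of objects $(A_i)_{i\in I}$ and a subobject $R_K\leqslant A_K$ for each $d$-element subset $K\subseteq I$.

\begin{definition}
A $d$-fold system over $I$ is said to be
\begin{enumerate}[(a)]
\item \emph{realizable} if there is an $R\leqslant A_I$ with $\pi_K(R)=R_K$ for all $K$;
\item \emph{$\kappa$-coherent} if there are subobjects $S_U\leqslant A_U$, for all small $U\subseteq I$, such that $S_K=R_K$ when $|K|=d$, and $\pi_{U'}(S_U)=S_{U'}$ when $U'\subseteq U$;
\item \emph{finitely realizable} if its restriction to every finite subset of $I$ is realizable;
\item \emph{consistent} if its restriction to every subset with $d+1$ elements is realizable.
\end{enumerate}
\end{definition}

Each of these properties implies the next. For $U\subseteq I$ with $|U|\geqslant d$ we write
\[
P_U=\bigcap_{K\subseteq U,\ |K|=d}\pi_K^{-1}(R_K)\leqslant A_U.
\]
Any subobject which realizes the restriction to $U$ is contained in $P_U$. So this restriction is realizable if and only if $\pi_K(P_U)=R_K$ for all $K\subseteq U$.

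In a consistent system, $\pi_B(R_K)$ is the same for all $d$-element sets $K$ containing a given set $B$. Indeed, if $|K\cup K'|=d+1$ then both images equal $\pi_B(P_{K\cup K'})$, and any two such sets are linked by exchanging one element at a time.

The next lemma is the categorical and infinitary form of Bergman's extension theorem \cite{Ber77}; see also \cite{BKTV20}.

\begin{lemma}\label{lem-extension}
Let $\C$ be a $\kappa$-regular category with $d$-fold subobject decompositions over small sets. For a consistent $d$-fold system over $I$, a small $U\subseteq I$ with $|U|\geqslant d$, and $v\in I\setminus U$, the projection $P_{U\cup\{v\}}\to P_U$ is a regular epimorphism.
\end{lemma}

\begin{proof}
Let $e$ range over the $(d-1)$-element subsets of $U$. The pairs $(e,i)$ with $i\in e$ form a small set, and we define a subobject of $\prod_{(e,i)}A_i=\prod_eA_e$ by
\[
Q=\{(c_e)_e\mid\exists b\ (c_e,b)\in R_{e\cup\{v\}}\text{ for all }e\}.
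\]
Given $a\in P_U$, we have to show that $(a_e)_e\in Q$, and it suffices to show that $(a_e)_e\in Q^*$.

Take $d$ pairs $(e,i)$, and let $J\subseteq U$ be a $d$-element set containing their second components. By consistency, locally there is a $b$ with $(a_J,b)\in P_{J\cup\{v\}}$. By the observation before the lemma, $(a_{e\cap J},b)$ belongs to the image of $R_{e\cup\{v\}}$ for every $e$. So locally, and for all $e$ at once, there are $c_e$ which agree with $a_e$ on $e\cap J$ and satisfy $(c_e,b)\in R_{e\cup\{v\}}$. Then $(c_e)_e\in Q$, and it agrees with $(a_e)_e$ at the $d$ given pairs.
\end{proof}

\begin{proposition}\label{prop-existence}
Let $\C$ be as in Lemma~\ref{lem-extension}. Every consistent $d$-fold system is $\kappa$-coherent, and is realizable if its index set is small. If $\C$ is $\kappa^+$-regular, then every consistent $d$-fold system over a set of cardinality $\kappa$ is realizable.
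\end{proposition}

\begin{proof}
Let $U'\subseteq U$ be small sets with $|U'|\geqslant d$, and enumerate $U\setminus U'$ as $(v_\gamma)_{\gamma<\delta}$ with $\delta<\kappa$. The objects $P_{U'\cup\{v_\gamma\mid\gamma<\beta\}}$, for $\beta\leqslant\delta$, form a tower, because each $R_K$ involves only finitely many indices. By Lemma~\ref{lem-extension} and $\kappa$-regularity, $P_U\to P_{U'}$ is a regular epimorphism. We may therefore take $S_U=P_U$ for $|U|\geqslant d$, and the images of these for smaller $U$. If $I$ is small, $S_I$ realizes the system.

If $|I|=\kappa$, use the same tower with $U'=K$, $U=I$ and $\delta=\kappa$. All its stages before the last have small index sets, so Lemma~\ref{lem-extension} still applies, and $\kappa^+$-regularity gives $\pi_K(P_I)=R_K$.
\end{proof}

\subsection{The converse}
\begin{definition}\label{def-unions}
A category with small limits has \emph{exact $\kappa$-unions} if every increasing chain $(S_\alpha)_{\alpha<\kappa}$ of subobjects of an object has a join, these joins are preserved by inverse images, and
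\[
\bigcap_{i\in I}\bigvee_{\alpha<\kappa}S^i_\alpha=\bigvee_{\alpha<\kappa}\bigcap_{i\in I}S^i_\alpha
\]
for every small family of such chains.
\end{definition}

Every locally $\kappa$-presentable category has exact $\kappa$-unions, since $\kappa$-directed colimits there commute with limits of size less than $\kappa$ \cite[Proposition~1.59]{AR94}.

Suppose that $\C$ has exact $\kappa$-unions and products of $\kappa$ objects. We regard $A^{\kappa+1}$ as the object of sequences $s=(s_\beta)_{\beta\leqslant\kappa}$, and define the subobject of eventually constant sequences by
\[
E_\alpha(A)=\{s\mid s_\beta=s_\kappa\text{ for all }\beta\geqslant\alpha\},\qquad E(A)=\bigvee_{\alpha<\kappa}E_\alpha(A).
\]

\begin{lemma}\label{lem-sequences}
\begin{enumerate}[(a)]
\item For any $f:A\to B$, the morphism $f^{\kappa+1}$ maps $E(A)$ into $E(B)$.
\item If $s\in E(A)$, and $s'$ differs from $s$ only at finitely many places $\beta<\kappa$, then $s'\in E(A)$.
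\item If $(y_i)_{i\in I}$ is a small family of morphisms with domain $S$ and $y_i\in E(A_i)$, then $S$ is the join of its subobjects $\bigcap_iy_i^{-1}E_\alpha(A_i)$, for $\alpha<\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $E_\alpha(A)$ is mapped into $E_\alpha(B)$, and part (c) is immediate from Definition~\ref{def-unions}. For (b), the domain of $s$ is the join of the subobjects $s^{-1}E_\alpha(A)$, and $s^{-1}E_\alpha(A)=(s')^{-1}E_\alpha(A)$ once $\alpha$ exceeds the exceptional places.
\end{proof}

The idea of the next proof is to connect a member of $R^*$ with $\kappa$ members of $R$, through sequences which are eventually constant. No finite part of the system can see that the connection forces an equality. Mixing $R$ and $R^*$ in one system is a device which appears, in a different and finite construction, in \cite{BKTV20}.

\begin{proposition}\label{prop-converse}
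Let $\C$ be a regular category with products of $\kappa$ objects and exact $\kappa$-unions. If every finitely realizable $d$-fold system over a set of cardinality $\kappa$ is $\kappa$-coherent, then $\C$ has $d$-fold subobject decompositions over every small set.
\end{proposition}

\begin{proof}
Let $I$ be small and $R\leqslant A=A_I$. We define a system over the disjoint union
\[
N=\{\bullet\}\sqcup I\sqcup\kappa,
\]
with objects $B_\bullet=A$, $B_i=A_i^{\kappa+1}$ for $i\in I$, and $B_\alpha=A$ for $\alpha<\kappa$. The coordinates of $B_N$ will be called $x$, $y_i$ and $z_\alpha$, respectively. Define $\varphi:A^{\kappa+1}\to B_N$ by
\[
x=s_\kappa,\qquad y_i=(\pi_is_\beta)_{\beta\leqslant\kappa},\qquad z_\alpha=s_\alpha.
\]
For a finite set $F\subseteq\kappa$, let
\[
T_F=\{s\in E(A)\mid s_\beta\in R^*\text{ for all }\beta\leqslant\kappa,\text{ and }s_\beta\in R\text{ for }\beta\in F\}.
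\]
For each $d$-element set $K\subseteq N$, put $R_K=\pi_K\varphi(T_{K\cap\kappa})$.

\emph{The system is finitely realizable.} Let $U\subseteq N$ be finite. We claim that $\pi_U\varphi(T_{U\cap\kappa})$ realizes the restriction to $U$, that is,
\[
\pi_K\varphi(T_{U\cap\kappa})=\pi_K\varphi(T_{K\cap\kappa})\qquad\text{for all }K\subseteq U.
\]
One inclusion follows from $T_{U\cap\kappa}\leqslant T_{K\cap\kappa}$. For the other, let $s\in T_{K\cap\kappa}$. The set $K\cap I$ has at most $d$ elements, and every $s_\beta$ belongs to $R^*$. So locally, for each of the finitely many $\beta\in(U\cap\kappa)\setminus K$, we can replace $s_\beta$ by a member of $R$ which agrees with it on $K\cap I$. The new sequence $s'$ belongs to $T_{U\cap\kappa}$ by Lemma~\ref{lem-sequences}(b). The replacement changes neither $x$, nor any $y_i$ with $i\in K$, nor any $z_\alpha$ with $\alpha\in K$. Hence $\pi_K\varphi s'=\pi_K\varphi s$, proving the claim.

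\emph{Coherence forces $R=R^*$.} By hypothesis there is a family $(S_U)$ witnessing $\kappa$-coherence. Put $W=\{\bullet\}\sqcup I$, a small set. For a $d$-element set $K$ with $\bullet\in K\subseteq W$, the constant sequences in $T_\emptyset$ show that $R^*\leqslant\pi_\bullet(R_K)$. Therefore
\begin{equation}\label{eq-root}
R^*\leqslant\pi_\bullet(S_W).
\end{equation}
Consider the following conditions, for $i\in I$ and $\alpha<\kappa$:
\begin{equation}\label{eq-conditions}
y_i\in E(A_i),\qquad (y_i)_\kappa=\pi_ix,\qquad (y_i)_\alpha=\pi_iz_\alpha,\qquad z_\alpha\in R.
\end{equation}
Each of them involves at most two indices of $N$. By construction and Lemma~\ref{lem-sequences}(a), it holds on every $R_K$ such that $K$ contains these indices. Since $d\geqslant2$, it holds on every $S_U$ such that $U$ contains $W$ and these indices.

Let $(x,(y_i)_i):S\to B_W$ be a monomorphism representing $S_W$, and write $y(\alpha)=((y_i)_\alpha)_{i\in I}:S\to A$ for $\alpha\leqslant\kappa$. By \eqref{eq-conditions}, $y(\kappa)=x$. For each $\alpha<\kappa$, the projection $S_{W\cup\{\alpha\}}\to S_W$ is a regular epimorphism, so locally there is a $z_\alpha\in R$ equal to $y(\alpha)$. Thus $y(\alpha)\in R$. On the subobject $\bigcap_iy_i^{-1}E_\alpha(A_i)$ of $S$ we have $x=y(\alpha)$, so this subobject is contained in $x^{-1}(R)$. By Lemma~\ref{lem-sequences}(c), the join of these subobjects is $S$. Hence $x\in R$, which says that $\pi_\bullet(S_W)\leqslant R$. Together with \eqref{eq-root}, this gives $R^*=R$.
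\end{proof}

We can now assemble the characterizations.

\begin{theorem}\label{thm-main}
Let $d\geqslant2$, let $\kappa$ be an infinite regular cardinal, and let $\C$ be a $\kappa$-regular category. The following conditions are equivalent.
\begin{enumerate}[(i)]
\item $\C$ is $(d+1)$-unanimous, and $\lambda$-limit-selecting for every infinite regular $\lambda<\kappa$.
\item The $d$-wise Chinese Remainder Theorem holds for systems of fewer than $\kappa$ congruences.
\item $\C$ has $d$-fold subobject decompositions over all sets of cardinality less than $\kappa$.
\item For every family $(A_i)_{i\in I}$ with $|I|<\kappa$, taking $d$-fold images is a bijection from $\Sub(A_I)$ to the consistent $d$-fold systems on this family.
\end{enumerate}
If $\kappa=\aleph_0$, they are equivalent to each of (P1) and (P2). If $\C$ has products of $\kappa$ objects and exact $\kappa$-unions, in particular if it is locally $\kappa$-presentable, they are also equivalent to each of the following.
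\begin{enumerate}[(i)]
\setcounter{enumi}{4}
\item Every consistent $d$-fold system is $\kappa$-coherent.
\item Every finitely realizable $d$-fold system over $\kappa$ is $\kappa$-coherent.
\end{enumerate}
If, in addition, $\C$ is $\kappa^+$-regular, they are also equivalent to each of the following.
\begin{enumerate}[(i)]
\setcounter{enumi}{6}
\item Every consistent $d$-fold system over $\kappa$ is realizable.
\item Every finitely realizable $d$-fold system over $\kappa$ is realizable.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{prop-uniqueness} gives the equivalence of (i), (ii) and (iii), and Proposition~\ref{prop-pixley} deals with (P1) and (P2). Condition (iii) says that the map in (iv) is injective, and by Proposition~\ref{prop-existence} it is then surjective. The same proposition shows that (iii) implies (v), and that it implies (vii) when $\C$ is $\kappa^+$-regular. The implications (v) $\implies$ (vi) and (vii) $\implies$ (viii) $\implies$ (vi) follow from the definitions. Finally, (vi) $\implies$ (iii) is Proposition~\ref{prop-converse}.
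\end{proof}

A variety whose operations have arities less than $\kappa$ satisfies all the hypotheses of the theorem, and Remark~\ref{rem-terms} expresses (i) by terms.

\begin{proof}[Proof of Theorem~\ref{thm-varieties}]
The three conditions are equivalent by Theorem~\ref{thm-main} with $\kappa=\aleph_0$. Suppose that $\V$ is idempotent and satisfies the weaker form of (iii). Let $R\leqslant A_I$ with $I$ finite, and let $a$ be an element of $R^*$. In the proof of Proposition~\ref{prop-converse}, replace each $T_F$ by its subalgebra of sequences with $s_\kappa=a$. The modifications made in that proof do not change $s_\kappa$, so the resulting system is finitely realizable and its algebras are non-empty. An element of $B_N$ with projections in all of them satisfies \eqref{eq-conditions} and $x=a$. For all large $\alpha$ we then have $a=z_\alpha\in R$. So $R=R^*$, and Theorem~\ref{thm-BP} applies.
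\end{proof}

\section{Concluding remarks}\label{sec-concluding}
The cardinal bounds in Theorem~\ref{thm-main} cannot be raised. The first assertion below extends the corresponding result of \cite{Hoe20} for finitary varieties. The second is related to the uncountable inverse systems of G.~Higman and A.~H.~Stone \cite{HS54}.

\begin{proposition}
Let $\C$ be a locally $\kappa$-presentable regular category which is not a preorder. Then $\C$ does not have $d$-fold subobject decompositions over $\kappa$, and some finitely realizable $d$-fold system over $\kappa^+$ is not realizable.
\end{proposition}

\begin{proof}
Modifying a constant sequence at finitely many places shows that $E(A)^*=A^{\kappa+1}$ for every object $A$. So decompositions over a set of cardinality $\kappa$ would give $E(A)=A^{\kappa+1}$. Take inverse images along the morphism $A\times A\to A^{\kappa+1}$ which sends $(x,y)$ to the sequence with $s_\kappa=y$ and all other entries $x$. The inverse image of each $E_\alpha(A)$ is the diagonal, so the diagonal would be all of $A\times A$, and $\C$ would be a preorder. This proves the first assertion. As $\C$ is also locally $\kappa^+$-presentable, the second follows from the first and Proposition~\ref{prop-converse}, applied to $\kappa^+$.
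\end{proof}

Thus, in a non-trivial finitary variety with a majority term, uniqueness holds exactly for finite index sets, and existence exactly for countable ones. One might hope that all the conditions of Theorem~\ref{thm-main} are equivalent without its additional hypotheses. Three examples show that this is not so.

\medskip
\noindent\textit{Illustration 1: exact unions are needed.} Let $\C$ be the category of compact Hausdorff spaces with a continuous near unanimity operation of arity $d+2$. Its limits and images are computed on underlying sets, and it is $\kappa$-regular for every $\kappa$. By Theorem~\ref{thm-BKTV}, a consistent $d$-fold system in $\C$ is finitely realizable. For an element $a$ of $R_K$, the sets $\{b\in A_I\mid b_K=a,\ b_U\in P_U\}$, with $U\supseteq K$ finite, are non-empty, closed and downward directed. By compactness the system is realizable, whatever its index set.

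Yet $\C$ is not $(d+1)$-unanimous. On $\{0,1\}$, take the operation whose value is $1$ exactly when at most one argument is $0$. If it sends $d+2$ tuples of length $d+1$ to $(1,\dots,1)$, then these tuples contain at most $d+1$ zeros altogether, so one of them is $(1,\dots,1)$. Hence $\{0,1\}^{d+1}\setminus\{(1,\dots,1)\}$ is a subalgebra, and it violates Definition~\ref{def-selecting}(a).

\medskip
\noindent\textit{Illustration 2: $\kappa^+$-regularity is needed for (vii) and (viii).} Let $\C$ be the category of discrete sets with a majority operation and a continuous action of the $2$-adic integers by automorphisms. It is a complete regular majority category. Its finite limits, images and directed unions are computed on underlying sets, so it has exact $\aleph_0$-unions.

Let the group act on $X_n=\Z/2^n$ by translation. Write $v(x)$ for the largest $j\leqslant n$ such that $2^j$ divides $x$, and put $m(x,y,z)=y$ if $v(y-z)>v(x-y)$, and $m(x,y,z)=x$ otherwise. This is a translation-invariant majority operation. It is preserved by the reduction $X_{n+1}\to X_n$, since reduction can change the outcome of the comparison only when it identifies $x$ and $y$. Let $R_K$ be the image of $X_{\max K}\to\prod_{n\in K}X_n$. This system over $\N$ is finitely realizable. However, $P_{\N}$ is the limit of the $X_n$ in $\C$, which is empty, because no compatible sequence of residues has an open stabilizer.

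\medskip
\noindent\textit{Illustration 3: there is no Pixley-type characterization for $\kappa>\aleph_0$.} Let $\mathbb{L}$ be the category of subalgebras of powers of $\{0,1\}$, whose operations are the joins and meets of non-empty small families. Let $\mathbb{B}$ be defined in the same way, with the binary lattice operations and the operations $m(x,y,\bigvee u_i)$ and $m(x,y,\bigwedge u_i)$, where $m$ is the median and $(u_i)$ is a non-empty small family. Both categories are $\kappa$-regular. The median and the terms $\bigvee_{\beta<\lambda}\bigwedge_{\gamma\geqslant\beta}x_\gamma$ show that $\mathbb{L}$ satisfies (i) for every $d$. On the other hand, $\mathbb{B}$ fails (iii) for every $d$, because the finitely supported sequences form a proper subalgebra of $\{0,1\}^{\N}$.

Nevertheless, consider any inequality between expressions built from reflexive relations on one object by composition, opposites and arbitrary intersections. We claim that if it holds in $\mathbb{L}$, then it holds in $\mathbb{B}$. Let $X$ be an object of $\mathbb{B}$, let $x,y\in X$, and let $X'$ be the interval $[x\wedge y,x\vee y]$ of $X$. On $X'$ the operations $m(x,y,\bigvee u_i)$ and $m(x,y,\bigwedge u_i)$ are just joins and meets. So $X'$ is an object of $\mathbb{L}$, and every reflexive relation on $X$ restricts to a reflexive relation on $X'$ in $\mathbb{L}$. Restriction commutes with opposites and intersections. It also commutes with composition, since $z\mapsto m(x,y,z)$ retracts $X$ onto $X'$ and preserves every reflexive relation. Hence if $(x,y)$ belongs to the left-hand side computed in $X$, it belongs to the left-hand side computed in $X'$, and so to the right-hand side in both. This proves the claim. No collection of such inequalities can therefore be equivalent to the conditions of Theorem~\ref{thm-main} when $\kappa$ is uncountable.

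\end{document}
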